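# Quantum spins and bounds on transverse ordering in a model for FeBr₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a world-line expansion that needs no positive weights, we bound the transverse spin ordering in the fully quantum S=1 model for FeBr₂ at all temperatures and axial fields. Above an explicit single-ion anisotropy, the independent planar order found in quasi-classical simulations is proved to be absent: a planar moment requires off-diagonal exchange or a planar field, and is at most linear in them. For the weaker anisotropy of FeBr₂, the absence of that order is derived in two molecular-field approximations, one of which treats the layers exactly.

&nbsp;

The antiferromagnetic phase of FeBr₂ shows a sharp peak in the specific heat [1] and, in a tilted field, jumps in the magnetization [2]. Pleimling and Selke [3,4] attributed these features to an ordering of the planar spin components, largely independent of the axial ones. They simulated an S=1 model with off-diagonal exchange [5] in a quasi-classical approximation, in which a spin with $S^z=\pm1$ carries a classical planar vector of unit length. Pleimling [4] cautioned that the approximation itself tends to decouple the components. Later work includes simulations of classical spins [6] and a neutron study reporting transverse order [7]. To our knowledge, it has not been decided whether the proposed ordering exists for quantum spins.

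We show that it does not when the single-ion anisotropy is strong, and we give two approximate results to the same effect for realistic anisotropy. With $\sigma_i=S_i^z$ and $n_i=1-\sigma_i^2$, the Hamiltonian of Ref. [3] reads, up to a constant,

$$
\mathcal H=-\sum_{i<j}J_{ij}\left(\alpha^{-1}\sigma_i\sigma_j+S_i^xS_j^x+S_i^yS_j^y\right)+\sum_i\left(Dn_i-H_z\sigma_i-\mathbf h_i\cdot\mathbf S_i\right).\tag{1}
$$

The first sum contains the couplings $J_1,J_2,J_3$ in the triangular layers and the coupling $J'<0$ to ten spins in each adjacent layer. The anisotropy $D\ge0$ favors $\sigma_i=\pm1$. The last term collects the planar field and the off-diagonal exchange,

$$
\mathbf h_i=H_x\hat{\mathbf x}+J_{xz}\sum_{a=1}^3\mathbf e_a\,(\sigma_{i+\mathbf e_a}+\sigma_{i-\mathbf e_a}),\tag{2}
$$

where the $\mathbf e_a$ are nearest-neighbor unit vectors at 120° to each other. Hence $|\mathbf h_i|\le b=|H_x|+4|J_{xz}|$.

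The simulations used $J_1=16.75|J'|$, $J_2=0$, $J_3=-0.29J_1$ and $\alpha=0.78$, with $D=8.1|J'|$ or $32.4|J'|$. Spin-wave analyses, summarized in Ref. [8], give $D\approx37|J'|$ to $41|J'|$. We take finite periodic lattices with an even number of layers, and put $g=20|J'|$ and $\beta=1/T$.

Our main result involves no approximation. Define

$$
Q_{ij}=(1+\sqrt2)\frac{|J_{ij}|}{D},\qquad J_\perp=\max_i\sum_j|J_{ij}|,\qquad\theta=(1+\sqrt2)\frac{J_\perp}{D}.
$$

*(i) If $\theta<1$, then for every temperature, axial field, system size, planar unit vector $\mathbf e$, and $i\ne j$,*

$$
|\langle\mathbf e\cdot\mathbf S_i\rangle|\le m_0=\frac{2\,(|H_x|+4|J_{xz}|)}{D-(1+\sqrt2)J_\perp},\tag{3}
$$

$$
|\langle(\mathbf e\cdot\mathbf S_i)(\mathbf e\cdot\mathbf S_j)\rangle|\le m_0^2+2\sum_{k\ge1}(Q^k)_{ij}\le m_0^2+\frac{2\theta^{r_{ij}}}{1-\theta}.\tag{4}
$$

*Here $r_{ij}$ is the least number of exchange bonds joining $i$ and $j$. The $J_{ij}$ may have any signs, and the axial couplings $J_{ij}/\alpha$ may be replaced by arbitrary ones.*

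Bounds of this random-walk type go back to Fisher [9]. The closest quantum results we know concern models with a positive loop representation [10] or Ising spins in a transverse field [11], whereas (1) has a sign problem. Contour expansions [12] allow for signs, but require low temperatures and a Peierls condition. Like Ref. [13], which treats a low-temperature problem, we combine a Dyson series with Hölder's inequality and a comparison of partition functions. The new step is to single out one world line and to resum everything else into a magnet with vacancies, about whose state nothing need be known.

To prove (i), call the state $\sigma=0$ a hole. For a set of sites $X$, let $P_X=\prod_{i\in X}n_i$. Let $\mathcal H_X$ be the Hamiltonian with these sites, and all terms involving them, deleted, and let $Z_X$ be its partition function. Apart from $Dn_i$, each term of (1) is a product of spin components on different sites. Since $\langle0|\mathbf S|0\rangle=0$,

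$$
P_X\mathcal HP_X=(\mathcal H_X+D|X|)P_X .
$$

In the mixed state $(1-n_i)/2$, both $\mathbf S_i$ and $n_i$ have zero mean. Use this state on $X$, and the Gibbs state of $\mathcal H_X$ elsewhere, in the variational principle for the free energy. This gives $Z\ge Z_X$. The operator $W_X(\tau)=P_X\exp(-\tau P_X\mathcal HP_X)$ therefore obeys

$$
\|W_X(\tau)\|_{\beta/\tau}=\left(e^{-\beta D|X|}Z_X\right)^{\tau/\beta}\le e^{-\tau D|X|}Z^{\tau/\beta},\tag{5}
$$

where $\|A\|_p=(\mathrm{Tr}|A|^p)^{1/p}$.

Next, expand $e^{-\beta\mathcal H}$ in the Dyson series about the part of (1) that is diagonal in the $\sigma_i$. In a finite system the series converges absolutely. A planar spin component either creates or removes a hole,

$$
\mathbf e\cdot\mathbf S_i=n_i(\mathbf e\cdot\mathbf S_i)+(\mathbf e\cdot\mathbf S_i)n_i .
$$

Split the off-diagonal terms of (1) accordingly, and also the observables, which are placed at time zero. We call the pieces vertices. There are four kinds:

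| Vertex | Number of sites where $n$ changes | Operator norm |
|---|---|---|
| Observable | one | $1$ |
| Source, from $\mathbf h_i\cdot\mathbf S_i$ | one | at most $b$ |
| Hop, $(0,\pm)\to(\pm,0)$ | two | $\lvert J_{ij}\rvert$ |
| Pair, $(0,0)\to(+,-)+(-,+)$, or its adjoint | two | $\sqrt2\,\lvert J_{ij}\rvert$ |

In a nonvanishing term, creations and removals alternate at each site around the time circle, so the holes occupy time intervals. A two-site vertex joins the ends of two intervals, and a one-site vertex terminates one. Starting at an observable, one thus traces a unique unbranched line, which ends at a source or at the other observable. The line keeps its time direction at a hop and reverses it at a pair vertex.

Fix the lines attached to the observables, including their vertices and times, and let $X(t)$ be the set of sites they occupy at time $t$. All terms with these lines are obtained, once each, by adding arbitrary vertices that do not change $n$ on $X(t)$ at their time $t$. Additions that violate the alternation contribute zero. The allowed vertices are precisely those retained in $P_X\mathcal HP_X$. Between consecutive vertices of the lines, their sum is therefore the Dyson series of $W_X(\tau)$.

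The fixed lines thus contribute

$$
Z^{-1}\,\mathrm{Tr}\left[v_1W_{X_1}(\tau_1)\cdots v_kW_{X_k}(\tau_k)\right],\qquad\sum_l\tau_l=\beta,
$$

where the $v_l$ are their vertices in time order. Hölder's inequality [14] states that $|\mathrm{Tr}\prod_lA_l|\le\prod_l\|A_l\|_{p_l}$ when $\sum_l1/p_l=1$. We take $p=\infty$ for the vertices and $p=\beta/\tau_l$ for the other factors. By (5) the partition functions cancel, and the contribution has modulus at most

$$
e^{-DL}\prod_l\|v_l\|,\tag{6}
$$

where $L=\sum_l\tau_l|X_l|$ is the total length of the lines.

It remains to sum (6). A line is specified by one of two initial directions, the lengths of its intervals, and, at each step, the next site and the choice between hop and pair. The lengths replace the vertex times with unit Jacobian. We drop the constraint that intervals must not overlap, and integrate each length over $(0,\infty)$.

A step from site $k$ to site $l$ then yields $Q_{kl}$, and a last interval ending at a source yields at most $b/D$. The sum is at most $2(b/D)\sum_{k\ge0}\theta^k=m_0$, which is (3). With two observables, two lines ending at sources give at most $m_0^2$. For a single line from $i$ to $j$, the last length is fixed by the others, and its exponential factor is at most one. These lines give at most $2\sum_{k\ge1}(Q^k)_{ij}$. Finally, $(Q^k)_{ij}$ is at most $\theta^k$ and vanishes for $k<r_{ij}$. This proves (4), and $T=0$ follows as a limit.

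For $J_{xz}=H_x=0$, the planar correlations therefore decay exponentially at every temperature, even at the critical point of the axial components. In general, planar order at any wave vector has amplitude at most $m_0$. It vanishes at least as fast as $1/D$, uniformly in $T$ and $H_z$. Quasi-classical spins behave differently: for large $D$ they become plane rotators of unit length, which order also at $J_{xz}=0$ [4]. For $\theta<1$, that ordering is thus an artifact of the approximation. Quadrupolar order of the states $\sigma=\pm1$ [15] is not excluded.

The constant $1+\sqrt2$ cannot, in this generality, be lowered below 2. Take $N$ spins with planar couplings $J_\perp/(N-1)$ between all pairs, and no other couplings or fields. The product of the states $\cos\vartheta\,(|+\rangle+|-\rangle)/\sqrt2+\sin\vartheta\,|0\rangle$ has energy $D\sin^2\vartheta-\tfrac12J_\perp\sin^22\vartheta$ per spin. For $D<2J_\perp$ this is negative at small $\vartheta$. The ground state then has a positive average planar correlation as $N\to\infty$.

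For the simulated exchange constants, $\theta<1$ holds when $D\ge362|J'|$, about nine times the spin-wave value. To reach realistic $D$, we first consider the ground state in an axial field, and approximate only the weak interlayer coupling. We minimize the energy over states that factorize between layers. Within a layer, arbitrary entanglement and spatial modulation are allowed.

*(ii) For the simulated exchange constants, $H_x=0$, any $H_z$, and*

$$
D\ge31|J'|+J_{xz}^2/|J'|,\tag{7}
$$

*the minimum is attained by collinear, fully polarized layers. Every minimizing state is free of holes, so all planar moments and all planar correlations between different sites vanish.*

To derive this, we set $J_1=1$. For three consecutive sites on a lattice line, let

$$
t=\tfrac12(b_{12}+b_{23})-0.29\,b_{13},\qquad d=\sigma_1-2\sigma_2+\sigma_3,
$$

with $b_{ij}=\alpha^{-1}(1-\sigma_i\sigma_j)-S_i^xS_j^x-S_i^yS_j^y$. The diagonal exchange energy of a layer, measured from the polarized state, is the sum of $t$ over all triples. Such cluster decompositions are a standard source of lower bounds [16]. We claim that

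$$
t-0.03\,d^2+0.06\,(n_1+n_3)-0.04\,n_2\ge0.\tag{8}
$$

This operator conserves $\sigma_1+\sigma_2+\sigma_3$ and commutes with reflection and spin reversal. Its off-diagonal elements are $-1/2$ for an exchange between neighbors and $0.29$ for one between the end sites. Its diagonal elements, rounded down, are:

| +++ | 0++ | +0+ | ++− | +−+ | +00 | 0+0 | +0− | +−0 | 000 |
|---|---|---|---|---|---|---|---|---|---|
| 0 | 0.299 | 1.12 | 0.418 | 2.08 | 0.90 | 0.91 | 0.498 | 1.34 | 0.99 |

With $s=1/\sqrt2$, the symmetry blocks are the numbers $0$, $0.009$, $1.05$, $1.63$ and the matrices

$$
\begin{pmatrix}0.589&-s\\-s&1.12\end{pmatrix},\quad
\begin{pmatrix}0.418&-0.5\\-0.5&0.61\end{pmatrix},\quad
\begin{pmatrix}1.05&-s\\-s&0.498\end{pmatrix},
$$

$$
\begin{pmatrix}2.08&0&-s&0\\0&0.91&-s&0.58s\\-s&-s&1.19&-0.5\\0&0.58s&-0.5&0.418\end{pmatrix},\quad
\begin{pmatrix}1.63&-1&-s\\-1&0.99&0.58s\\-s&0.58s&0.498\end{pmatrix}.
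$$

They belong to total $\sigma=2,1,0,1,0$, respectively. The first three have positive determinants. Gaussian elimination of the last two gives the pivots $(2.08,\,0.91,\,0.40,\,0.15)$ and $(1.63,\,0.38,\,0.19)$. All five are positive definite, proving (8). Summation over the layer gives

$$
\sum t\ge0.03\sum d^2-0.24\sum n_i .
$$

The term in $d^2$ controls the off-diagonal exchange. Put $u_a=1-\cos(\mathbf q\cdot\mathbf e_a)$. Because $\sum_a\mathbf e_a=0$, the numbers $\sqrt{u_a}$ satisfy the triangle inequalities, so that $\sum u_a^2\le2\sum_{a<a'}u_au_{a'}$. Hence $|\sum\mathbf e_au_a|^2\le\frac12\sum u_a^2$, and Fourier transformation of (2) gives

$$
\sum|\mathbf h_i|^2\le\tfrac12J_{xz}^2\sum d^2 .
$$

For fixed neighboring $\sigma$, the operator $\mathbf h_i\cdot\mathbf S_i$ couples $|0\rangle$ to a single state, with amplitude $|\mathbf h_i|$. It is thus at most $\mu n_i+|\mathbf h_i|^2/\mu$ for any $\mu>0$. For $J_{xz}\neq0$, choose $\mu=J_{xz}^2/0.06$. The layer energy, without the Zeeman term, is then at least $D'\sum n_i$, where

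$$
D'=D-0.24-J_{xz}^2/0.06\ge1.61
$$

by (7).

Now distribute this energy and the Zeeman term over the twenty interlayer bonds of each site. Take $H_z\ge0$, and put $H_{z0}=g/\alpha$ and $\eta=\min(H_z,H_{z0})$. The function $H_{z0}\sigma\sigma'-H_z(\sigma+\sigma')$ has the minimum $\epsilon_0=\min(-H_{z0},H_{z0}-2H_z)$. At $\sigma=0$ it exceeds $\epsilon_0$ by at least $H_{z0}-\eta\sigma'$.

Let $p,p_\pm$ be the probabilities of $\sigma=0,\pm1$ at one end of a bond, and $m$ the length of its planar moment. A tilde marks the other end. The two ends are independent, so twenty times the bond energy is at least

$$
\epsilon_0+p\tilde w+\tilde pw-gm\tilde m,\qquad w=D'+(H_{z0}-\eta)p_++(H_{z0}+\eta)p_- .\tag{9}
$$

Positivity of the one-site density matrix gives $m^2\le2p(\sqrt{p_+}+\sqrt{p_-})^2$. Moreover, $g(\sqrt{p_+}+\sqrt{p_-})^2<w$, because $D'>g$ and

$$
(D'-g+H_{z0})^2-\eta^2\ge(D'-g)(D'-g+2H_{z0})>1.44>g^2,
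$$

with $g\approx1.194$ and $H_{z0}\approx1.531$. Therefore

$$
gm\tilde m\le2\sqrt{pw\tilde p\tilde w}\le p\tilde w+\tilde pw,
$$

with equality throughout only if $p=\tilde p=0$. Polarized layers, stacked antiparallel for $H_z\le H_{z0}$ and parallel otherwise, attain $\epsilon_0$ on every bond. This proves (ii).

Condition (7) includes $D=32.4|J'|$, $J_{xz}=0$, where the simulations show planar order [4]. At $D=41|J'|$ it allows $|J_{xz}|\le3|J'|$. It does not reach the value $|J_{xz}|=16.2|J'|$ of Ref. [3].

Turning to a tilted field, the simulations give a spin-flop state whose $y$-components alternate between layers. We test it at all temperatures in the molecular-field approximation for quantum spins, with an arbitrary magnetization $\mathbf m_l=(x_l,y_l,z_l)$ in each layer $l$. The off-diagonal exchange drops out of such states, since $\sum_a\mathbf e_a=0$. With $J_0=6(J_1+J_2+J_3)$, the free energy per column is

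$$
\begin{aligned}
F=\sum_l\Big[&\phi(\mathbf m_l)-\tfrac12J_0\left(x_l^2+y_l^2+\alpha^{-1}z_l^2\right)-H_xx_l-H_zz_l\\
&+\tfrac12g\left(x_lx_{l+1}+y_ly_{l+1}+\alpha^{-1}z_lz_{l+1}\right)\Big].
\end{aligned}\tag{10}
$$

Here $\phi(\mathbf m)$ is the minimum of $\mathrm{Tr}\,\rho\,(Dn+T\ln\rho)$ over one-spin states $\rho$ with mean spin $\mathbf m$.

*(iii) Suppose that*

$$
\Delta=(\alpha^{-1}-1)J_0+D/2>g.\tag{11}
$$

*Then, for all $T$, $H_x$ and $H_z$, every absolute minimum of (10) has $y_l=0$. If $H_x=0$, it also has $x_l=0$.*

We first show that turning $\mathbf m$ towards the $z$-axis, at fixed length, lowers $\phi$ by at least $D/4$ times the decrease of $x^2+y^2$. By symmetry and continuity it suffices to take $T>0$, $|\mathbf m|<1$, and $\mathbf m=|\mathbf m|(\sin\vartheta,0,\cos\vartheta)$ with $0\le\vartheta\le\pi/2$.

The minimizing $\rho$ is a Gibbs state in the field $\mathbf B=\nabla\phi$. As $\phi$ is convex and even in each component, $B_x,B_z\ge0$ and $B_y=0$. In the basis $(|+\rangle-|-\rangle)/\sqrt2$, $(|+\rangle+|-\rangle)/\sqrt2$, $|0\rangle$, one has $\rho=M/\mathrm{Tr}M$, where

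$$
M=e^A,\qquad A=\begin{pmatrix}\delta&u&0\\u&\delta&v\\0&v&0\end{pmatrix},\qquad(\delta,u,v)=\beta\,(D,B_z,B_x).
$$

Then $z=2\rho_{12}$ and $x=2\rho_{23}$. The identity $\langle[S^y,A]\rangle=0$ gives

$$
\partial\phi/\partial\vartheta=B_xz-B_zx=2D\rho_{13}.\tag{12}
$$

The eigenvalues of $A$ sum to $2\delta$ and interlace as $\lambda_1\ge\delta\ge\lambda_2\ge0\ge\lambda_3$. Since $A$ is tridiagonal, $f(A)_{13}$ is $uv$ times the second divided difference of $f$ at the eigenvalues. For the exponential, that difference is $\Phi(\lambda)=\int\exp(\sum_kt_k\lambda_k)\,dt_1dt_2$, taken over $t_k\ge0$ with $\sum t_k=1$. Hence $M_{13}=uv\,\Phi(\lambda)$, and

$$
M_{12}M_{23}-M_{13}M_{22}=\det M\,(M^{-1})_{13}=uv\,e^{\delta}\,\Phi(\delta-\lambda).
$$

The decreasing triple $(\delta-\lambda_3,\delta-\lambda_2,\delta-\lambda_1)$ has the partial sums $\lambda_1+\lambda_2-\delta$, $\lambda_1$ and $\delta$. None exceeds the corresponding partial sum of $\lambda$. A symmetric, convex, increasing function preserves this order, known as weak majorization [17]. Thus $\Phi(\delta-\lambda)\le\Phi(\lambda)$.

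Jensen's inequality gives $e^\delta\le M_{11}$, and so $M_{12}M_{23}\le M_{13}\mathrm{Tr}M$. By (12),

$$
\partial\phi/\partial\vartheta\ge\tfrac12Dxz=\partial(\tfrac14Dx^2)/\partial\vartheta,
$$

as claimed.

Now replace each $\mathbf m_l$ by $(x_l,0,\pm\sqrt{y_l^2+z_l^2})$. Choose the signs independently at random, with probabilities such that the new $z$-component has mean $z_l$. On average, the field terms and the axial interlayer term are unchanged. The first two terms of (10) decrease by at least $\frac12\Delta\sum y_l^2$, while the planar interlayer term increases by at most $\frac12g\sum y_l^2$. By (11), some choice of signs lowers $F$ unless all $y_l$ vanish. For $H_x=0$ the same argument applies to $x_l$. This proves (iii).

For the parameters of Ref. [3], $\Delta=24.2|J'|$ exceeds $g=20|J'|$. The two spin-wave parameter sets quoted in Ref. [8] give $\Delta=12.3$ K and $13.6$ K, against $g=5.8$ K. In all these cases the spin-flop state is absent from the entire molecular-field phase diagram.

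The criterion is sharp at $D=0$, for $J_0>0$. At $T=0$ and $H_x=0$, the best collinear state for $H_z>H_{z0}$ is saturated. A small staggered tilt $\vartheta$ changes its energy per spin by $\frac12\vartheta^2(\Delta-g+H_z-H_{z0})$. If $\Delta<g$, this is negative just above $H_{z0}$.

In summary, for $D>(1+\sqrt2)J_\perp$ the quantum model has no independent ordering of the planar spin components at any temperature or axial field. A planar moment requires off-diagonal exchange or a planar field, and obeys (3). At the anisotropy of FeBr₂ we have not proved this for the full model. There, the quasi-classical order is excluded within the approximations (ii) and (iii), which leave open order modulated within the layers at large $J_{xz}$. These results indicate that the transverse ordering reported for FeBr₂ [2,7] requires either such a modulation or interactions beyond (1).

&nbsp;

[1] H. Aruga Katori, K. Katsumata, and M. Katori, Phys. Rev. B **54**, R9620 (1996).

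[2] O. Petracic, Ch. Binek, W. Kleemann, U. Neuhausen, and H. Lueken, Phys. Rev. B **57**, R11051 (1998).

[3] M. Pleimling and W. Selke, arXiv:cond-mat/9812058.

[4] M. Pleimling, Eur. Phys. J. B **10**, 465 (1999); arXiv:cond-mat/9902237.

[5] D. Mukamel, Phys. Rev. Lett. **46**, 845 (1981).

[6] M. Acharyya, U. Nowak, and K. D. Usadel, Phys. Rev. B **61**, 464 (2000).

[7] Ch. Binek et al., Eur. Phys. J. B **15**, 35 (2000).

[8] M. Pleimling and W. Selke, Phys. Rev. B **56**, 8855 (1997).

[9] M. E. Fisher, Phys. Rev. **162**, 480 (1967).

[10] J. E. Björnberg and D. Ueltschi, arXiv:1501.02109.

[11] C. Manai and S. Warzel, arXiv:2608.23177.

[12] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[13] J. Liu, D. Ma, and J. Fang, arXiv:2611.36879.

[14] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chap. 2.

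[15] K. Wierschem, Y. Kato, Y. Nishida, C. D. Batista, and P. Sengupta, Phys. Rev. B **86**, 201108 (2012).

[16] P. W. Anderson, Phys. Rev. **83**, 1260 (1951); H. P. Bader and R. Schilling, Phys. Rev. B **19**, 3556 (1979).

[17] A. W. Marshall and I. Olkin, *Inequalities: Theory of Majorization and Its Applications* (Academic, New York, 1979), Chap. 3.
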